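\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\Remarks{\medskip\noindent{\bf Remarks: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\mathcal{P}_N}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{v\cdot\nabla_x}
\def\var{\varepsilon}

\begin{document}

\title[Grad's moment method for the Boltzmann equation]
{Convergence and divergence of Grad's moment method for the nonlinear
Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grad's moment method approximates a solution of the Boltzmann equation
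by a polynomial times a Maxwellian. It preserves neither positivity nor
the $H$ theorem, and its convergence far from equilibrium was understood
only for Maxwell molecules. We treat hard spheres, with a fixed reference
Maxwellian. In the torus and away from vacuum, we prove that the method
converges as soon as the exact solution is bounded in the weighted space
of the expansion. No smallness is needed, and the convergence is uniform
in time. In the homogeneous case we determine, up to an absolute constant,
the reference temperatures for which this bound holds. The threshold is
the square of the sub-Gaussian norm of the datum, not its temperature.
Thus Grad's own choice fails for some smooth compactly supported data,
while every datum with Gaussian decay in $L^2$ can be treated with a hot
enough Maxwellian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the convergence of the moment method introduced by
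Grad \cite{Gr} in 1949, as the number of moments goes to infinity.

The velocity moments of a solution of the Boltzmann equation obey an
infinite system. Grad closed it at order $N$ by writing the distribution
as a Maxwellian $M$ times a polynomial of degree $N$. This closure is the
origin of the moment models of rarefied gases. With a fixed $M$ it is also
a numerical scheme, called the Hermite, Burnett or Galerkin--Petrov
spectral method \cite{GR,WC}. It needs no truncation of the velocity
space, and it conserves mass, momentum and energy exactly.

Two questions arise. First, the expansion requires the solution to belong
to $L^2(M^{-1})$. This restriction was pointed out by Holway \cite{Ho} for
shock waves and is discussed in \cite{CT}. Does the equation propagate it?
Second, when it does, do the solutions of the closed systems converge?
They have no sign and no entropy, so that even their existence on a time
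interval independent of $N$ is in doubt.

For linear kinetic equations, convergence was proved by Schmeiser and
Zwirchmayr \cite{SZ} and, with boundaries, by Sarna, Giesselmann and
Torrilhon \cite{SGT}. For small perturbations of $M$ itself, the usual
energy estimates are compatible with the closure. For Maxwell molecules
the homogeneous moment equations are already closed, and Bobylev
\cite{Bo88} showed that the tail of the solution may heat up until the
expansion diverges. Other closures, designed to have an entropy, are
studied in \cite{AGKR}. We know of no answer to the second question for
hard spheres far from equilibrium, even in the homogeneous case. On the
first one, Gaussian bounds are known to propagate in the homogeneous case
with some loss in the exponent \cite{Bo97,GPV,ACGM}.

More is known for Fourier methods. Filbet and Mouhot \cite{FM} proved
their global stability for the homogeneous equation periodized in
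velocity; see also \cite{HQY,PR}, and \cite{AGT,GHL} for the comparison
with the untruncated equation. Their idea is to regard the projection as a
perturbation which keeps the conservation of mass but not the sign. The
perturbed solution follows the exact one until the latter has relaxed, and
is then trapped near the equilibrium. (A similar two-stage argument was
used in \cite{AEP} for weakly inhomogeneous data.)

We carry this idea over to Grad's method and answer both questions. Three
facts used in \cite{FM} are no longer true: the collision frequency is
unbounded, the equilibrium is in general not a steady state of the scheme,
and the linearized scheme is not self-adjoint. We proceed as follows:
\begin{itemize}
\item we observe that the gain operator is bounded on $L^2(M^{-1})$ with
no loss of weight, so that the only sign needed is that of the collision
frequency of the exact solution;
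\item we deduce convergence on bounded time intervals, with no regularity
in velocity;
\item we show that the linearized moment systems have a spectral gap
uniform in $N$, whatever the equilibrium in $L^2(M^{-1})$, and we conclude
by trapping;
\item we bound the tail temperature of homogeneous solutions from above by
moment inequalities, and from below by the spreading property of
collisions \cite{PW}. The two bounds match up to a constant.
\end{itemize}

Section~\ref{sec2} recalls what we need about the equation, and
Section~\ref{sec3} states the general result. It is proved in
Section~\ref{sec4} for bounded time intervals and in Section~\ref{sec5}
for all times. Section~\ref{sec6} applies it to the homogeneous equation,
where the conclusions are unconditional.

\section{The Boltzmann equation for hard spheres}\label{sec2}

For $x\in\T^3=\R^3/\Z^3$ and $v\in\R^3$ we consider
\begin{equation}\label{B}
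\partial_tf+\tr f=Q(f,f),\qquad f(0)=f_0 .
\end{equation}
Here $Q(f,g)=Q^+(f,g)-\frac12\big(L(f)g+L(g)f\big)$ is symmetric, with
$L(f)=|\cdot|*f$ and
$$
Q^+(f,g)(v)=\int_{\R^3}\int_{\mathbb S^2}|v-v_*|\,f(v')\,g(v'_*)\,
d\sigma\,dv_* .
$$
The measure $d\sigma$ is the uniform probability, and
$v',v'_*=\frac12(v+v_*\pm|v-v_*|\sigma)$.

Let $\sigma_{c,r}$ be the uniform probability on the sphere of center $c$
and radius $r$. By Archimedes' theorem its projection on any axis is
uniform on an interval of length $2r$. We use two classical formulas:
\begin{equation}\label{sphere}
Q^+(f,g)=\iint 2r\,\sigma_{c,r}\,f(v_1)g(v_2)\,dv_1dv_2,\quad
c=\tfrac{v_1+v_2}2,\quad r=\tfrac{|v_1-v_2|}2,
\end{equation}
and Carleman's representation
\begin{equation}\label{carl}
Q^+(f,g)(v)=\frac1\pi\int\frac{g(v_2)}{|v-v_2|}
\Big(\int_{v+(v_2-v)^\perp}f\Big)\,dv_2 .
\end{equation}

We refer to \cite{CIP} for the next facts. The function $Q(f,g)$ is
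orthogonal to $1,v,|v|^2$. For non-negative solutions, the decrease of
$\iint f\log f$ controls the integral in $(t,x)$ of
$$
D(f)=\frac14\iiint|v-v_*|\,(f'f'_*-ff_*)\log\frac{f'f'_*}{ff_*}\,
d\sigma\,dv_*\,dv\ \ge0,
$$
and $D$ vanishes only at $0$ and at Maxwellians. If $\mu$ is a Maxwellian,
$h\mapsto2Q(\mu,h)$ is symmetric and non-positive in $L^2(\mu^{-1})$, and
its kernel is spanned by $\mu$, $v_i\mu$, $|v|^2\mu$.

Finally, let $f_0\ge0$ be independent of $x$, with $\jv^kf_0\in L^2$ for
all $k$, where $\jv=(1+|v|^2)^{1/2}$. Then \eqref{B} has a unique global
non-negative homogeneous solution conserving mass and energy, and all its
moments are bounded \cite{MW}. It is bounded in $L^2$ uniformly in time,
and in every $H^k$ if $f_0$ is a Schwartz function \cite[Section 4]{MV}.

\section{Formulation of a general convergence result}\label{sec3}

\subsection{The moment systems}
Fix a \emph{reference temperature} $\theta>0$ and set
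$$
M=(2\pi\theta)^{-3/2}e^{-|v|^2/2\theta},\qquad w=e^{|v|^2/4\theta}.
$$
Grad's space $G=L^2(M^{-1})$ and its variants $G_\pm$ are defined by the
norms
$$
\|h\|_G=\|wh\|_{L^2},\qquad \|h\|_{G_\pm}=\|\jv^{\pm1/2}h\|_G .
$$
We put $X=H^2(\T^3;G)$ and $X_\pm=H^2(\T^3;G_\pm)$. By a \emph{solution in
$X$} we mean a distributional solution which is weakly continuous in time
with values in $X$.

Let $\PP_N$ be the space of the functions $pM$, where $p$ is a polynomial
of degree at most $N$, and $N\ge2$. We write $\PN h$ for the element of
$\PP_N$ with the same moments as $h$ up to order $N$. On $G$ this is the
orthogonal projection, and $(\PN h)_N$ is \emph{Grad's series} of $h$. The
moment system of order $N$ is
\begin{equation}\label{GN}
\partial_tf_N+\PN(\tr f_N)=\PN Q(f_N,f_N),\qquad f_N(t,x)\in\PP_N .
\end{equation}
It is a semilinear symmetric hyperbolic system with constant coefficients.
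For data in $H^2(\T^3;\PP_N)$ it thus has a unique maximal solution,
continuous in $X$, which extends as long as its norm stays bounded.

Let $\Pi$ be the orthogonal projection of $X$ on the span of $M$, $v_iM$,
$|v|^2M$. Since $\Pi h$ depends only on the total mass, momentum and
energy of $h$, both $\Pi f$ and $\Pi f_N$ are constant in time.

Grad takes for $M$ the local Maxwellian of the solution. For a homogeneous
gas at rest this is \eqref{GN} with $\theta$ equal to the temperature of
the gas. With space dependence the local choice leads to systems which
need not be hyperbolic \cite{CFL}, and we do not consider it.

\subsection{The main statement}

\begin{theorem}\label{th:main}
Let $I=[0,t_*]$ or $I=[0,\infty)$. Let $f\ge0$ be a solution in $X$ of
\eqref{B} on $I$ such that
\begin{equation}\label{hyp}
\sup_{t\in I}\|f(t)\|_X<\infty,\qquad \inf_{I\times\T^3}\int f\,dv>0 .
\end{equation}
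There are $N_0,\delta_0,C,\lambda>0$ and a sequence $\var_N\to0$,
depending only on $f$ and $\theta$, with the following properties. Let
$N\ge N_0$ and let $f_{0,N}\in H^2(\T^3;\PP_N)$ satisfy
$\delta:=\|f_{0,N}-\PN f_0\|_X\le\delta_0$. Then:
\begin{itemize}
\item[$(i)$] the solution $f_N$ of \eqref{GN} with datum $f_{0,N}$ exists
on the whole of $I$;
\item[$(ii)$] $\sup_{I}\|f_N-f\|_X\le C(\delta+\var_N)$;
\item[$(iii)$] $\var_N\le C\sup_{I}\|f-\PN f\|_{H^3(\T^3;G_+)}$;
\item[$(iv)$] if $I=[0,\infty)$, there is a steady state $\mu_N\in\PP_N$
of \eqref{GN} such that $\|f_N(t)-\mu_N\|_X\le Ce^{-\lambda t}$. When
$\delta=0$,
$$
\|\mu_N-\mu\|_{G_+}\le C\|\mu-\PN\mu\|_{G_+},
$$
where $\mu$ is the Maxwellian with the total mass, momentum and energy of
$f_0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
The data which generate a non-negative solution satisfying \eqref{hyp} on
$[0,\infty)$ form an open subset of $\{f_0\in X:\ f_0\ge0\}$.
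\end{corollary}

\Remarks

1. The first condition in \eqref{hyp} is necessary for $f$ to be a uniform
limit of bounded $X$-valued functions. Away from vacuum it is therefore
equivalent to the convergence of the method.

2. Point $(iii)$ gives spectral accuracy. Indeed $w\PN h$ is the truncated
expansion of $wh$ in Hermite functions. Hence $\|h-\PN h\|_{G_+}=O(N^{-s})$
for every $s$ when $wh$ is in the Schwartz class.

3. For $I=[0,\infty)$ the constants come from compactness arguments and
are not explicit.

\section{Proof of convergence on a bounded time interval}\label{sec4}

In Sections~\ref{sec4} and~\ref{sec5}, $f$ is as in
Theorem~\ref{th:main}, and the constants $c,C$ do not depend on $N$. For
an interval $J$ we set
$$
\|h\|_{E(J)}=\sup_J\|h\|_X+\sup_{J'}\|h\|_{L^2(J';X_+)},\qquad
\|S\|_{E'(J)}=\sup_{J'}\|S\|_{L^2(J';X_-)},
$$
where $J'$ runs over the subintervals of $J$ of length at most $1$. We
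write $E^s$ for the first norm with $H^2(\T^3)$ replaced by $H^s(\T^3)$.

\subsection{Estimates on the collision operator}
A bounded family in $G$ is \emph{tight} if $\|h\one_{|v|>R}\|_G\to0$
uniformly as $R\to\infty$. The last point below is a version of the
compactness theorem of Lions \cite{Li}.

\begin{lemma}\label{lem:gain}
$(i)$ For $a>0$ and $u\in\R^3$,
\begin{equation}\label{gain}
\Big\|\iint|v-v_*|e^{-a|v_*-u|^2}F_1(v')F_2(v'_*)\,d\sigma\,dv_*
\Big\|_{L^2}\le C_a\|F_1\|_{L^2}\|F_2\|_{L^2}.
\end{equation}
In particular $\|Q^+(g,h)\|_G\le C\|g\|_G\|h\|_G$.

$(ii)$ We have
$\|Q^+(g,h)\|_{L^2}\le C\|g\|_{L^{12/11}}\|h\|_{L^{12/11}}$.

$(iii)$ If $(g_n)$ and $(h_n)$ are tight and $h_n\rightharpoonup0$ in $G$,
then $Q^+(g_n,h_n)\to0$ in $G$.
\end{lemma}

\begin{proof}
$(i)$ Apply the Cauchy--Schwarz inequality for the finite measure
$e^{-a|v_*-u|^2}d\sigma\,dv_*$, then exchange pre- and post-collisional
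velocities. The square of the left-hand side is at most
$$
C_a\iint|F_1(v_1)F_2(v_2)|^2
\Big(4r^2\int e^{-a|z-u|^2}d\sigma_{c,r}(z)\Big)dv_1dv_2 .
$$
The bracket is $1/\pi$ times the surface integral of a Gaussian over a
sphere. It is bounded uniformly in $c,r,u$, because the part of a sphere
inside a ball of radius $s$ has area at most $4\pi s^2$. The bound in $G$
follows from $w(v)w(v_*)=w(v')w(v'_*)$.

$(ii)$ Under $\sigma_{0,r}*\sigma_{0,r'}$, the variable $|z|^2$ is uniform
on an interval of length $4rr'$. So this measure has a density bounded by
$(8\pi rr'|z|)^{-1}$. From \eqref{sphere} we get, after a mollification,
\begin{equation}\label{kernel}
\|Q^+(g,h)\|_{L^2}^2=\int_{\R^{12}}\kappa\;g(v_1)h(v_2)g(v_3)h(v_4),
\end{equation}
with a fixed kernel $0\le\kappa\le|v_1+v_2-v_3-v_4|^{-1}$. By the
Hardy--Littlewood--Sobolev inequality this is at most
$C\||g|*|h|\|_{L^{6/5}}^2$, and Young's inequality concludes.

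$(iii)$ By $(i)$ and tightness we may assume that all the functions are
supported in a fixed ball, so that the weight plays no role. The kernel
$\kappa$ is in $L^2_{\rm loc}(\R^{12})$, and
$g_n\otimes h_n\otimes g_n\otimes h_n\rightharpoonup0$ in $L^2$. We
conclude by \eqref{kernel}.
\end{proof}

We also have $|L(g)|\le C\jv\|g\|_G$. Leibniz' rule and the embedding of
$H^{7/4}(\T^3)$ in $L^\infty\cap W^{1,4}$ then give
\begin{gather}
\|Q^+(g,h)\|_X\le C\|g\|_X\|h\|_X,\qquad
\|L(g)h\|_{X_-}\le C\|g\|_X\|h\|_{X_+},\label{bilX}\\
\|Q(g,h)\|_{E'}\le C\|g\|_E\|h\|_E,\qquad
\|Q(h,h)\|_{E'}\le C\|h\|_E\|h\|_{E^{7/4}} .\label{bilE}
\end{gather}

\begin{lemma}\label{lem:coer}
We have $L(f)\ge c\jv$. For $\Lambda$ large, the scalar product
$(\cdot,\cdot)_*=(\cdot,\cdot)_X+\Lambda(\cdot,\cdot)_{L^2(\T^3;G)}$
satisfies
\begin{equation}\label{coer}
(L(f)h,h)_*\ge c\|h\|_{X_+}^2 .
\end{equation}
Moreover $\|f\|_{E(I)}<\infty$, and the family $(f(t,x))_{t,x}$ is tight.
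\end{lemma}

\begin{proof}
Let $\rho$ be the infimum in \eqref{hyp}. As $f(t,x)$ is bounded in $G$,
we have $L(f)\ge s(\rho-Cs^{3/2})$ for all $s>0$, and
$L(f)\ge\rho|v|-C$. Hence $L(f)\ge c\jv$. By Leibniz' rule and
interpolation,
\begin{align*}
(L(f)h,h)_X&\ge c\|h\|_{X_+}^2-C\|h\|_{H^{7/4}(\T^3;G_+)}\|h\|_{X_+}\\
&\ge\tfrac c2\|h\|_{X_+}^2-C\|h\|_{L^2(\T^3;G_+)}^2 ,
\end{align*}
and the term with $\Lambda$ absorbs the last one. This proves
\eqref{coer}.

For a bounded set $A$ of velocities, $f_A=f\one_A$ solves the transport
equation with a source in $L^\infty(I;X)$. Free transport is unitary for
$(\cdot,\cdot)_*$, so \eqref{bilX} and \eqref{coer} give
$$
\frac12\frac d{dt}\|f_A\|_*^2+c\|f_A\|_{X_+}^2\le C\|f_A\|_X .
$$
Letting $A$ increase to $\R^3$ we get $\|f\|_{E(I)}<\infty$. Letting it
increase to $\{|v|>R\}$ we get
$\|f(t)\one_{|v|>R}\|_X\le C\|f_0\one_{|v|>R}\|_X+C/R$.
\end{proof}

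\begin{lemma}\label{lem:weak}
Let $J$ be a compact interval. Let $h_n$ be solutions on $J$, either of
\eqref{B} or of \eqref{GN} with $N=N_n\to\infty$, uniformly bounded in
$X$. Then a subsequence converges weakly in $G$, at every $(t,x)$, to a
solution in $X$ of \eqref{B} whose moments are continuous.
\end{lemma}

\begin{proof}
For a polynomial $p$ and $n$ large, $\int h_np\,dv$ is bounded in
$L^\infty(J;H^2)$ and in $W^{1,\infty}(J;H^1)$. It is thus relatively
compact in $C(J\times\T^3)$, and a diagonal argument gives the
subsequence. The moment $\int Q(h_n,h_n)p\,dv$ is the integral of
$h_n\otimes h_n$ against a function of polynomial growth, so it passes to
the limit. Hence the limit satisfies all the moment equations. These are
equivalent to \eqref{B}, since a function with Gaussian decay is
determined by its moments.
\end{proof}

\subsection{Existence and convergence on a bounded time interval}
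Let $c\jv\le\alpha(v)\le C\jv$. If $e$ has values in $\PP_N$ and solves
\begin{equation}\label{damp}
\partial_te+\PN(\tr+\alpha)e=\PN S\quad\mbox{on }[t_0,t_1],
\end{equation}
then $\frac d{dt}\|e\|_X^2+c\|e\|_{X_+}^2\le C\|S\|_{X_-}^2$. Therefore,
for $t_0\le t\le t_1\le\infty$,
\begin{equation}\label{dampest}
\|e\|_{E([t,t_1])}\le Ce^{-c(t-t_0)}\|e(t_0)\|_X+C\|S\|_{E'([t_0,t_1])}.
\end{equation}
The same holds for the equation without $\PN$, by truncation in $v$.

To avoid any loss of regularity, we compare $f_N$ with an analogue of the
elliptic projection of finite element theory. Let $g_N$ solve \eqref{damp}
on $I$ with
$$
\alpha=\jv,\qquad S=Q(f,f)+\jv f,\qquad g_N(0)=\PN f_0 .
$$
Note that $f$ solves the same problem without $\PN$. We define
$$
\var_N=\|g_N-f\|_{E(I)} .
$$

\begin{lemma}\label{lem:cons}
Point $(iii)$ of Theorem~\ref{th:main} holds. If $I$ is bounded, then
$\var_N\to0$.
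\end{lemma}

\begin{proof}
Let $h$ solve $\partial_th+(\tr+\jv)h=S$ with datum $h_0$, and let $h_N$
solve the projected equation with datum $\PN h_0$. Then $h_N-\PN h$ solves
\eqref{damp} with zero datum and source $(\tr+\jv)(h-\PN h)$. By
\eqref{dampest},
$$
\|h_N-h\|_{E(I)}\le C\sup_I\|h-\PN h\|_{H^3(\T^3;G_+)} .
$$
With $h=f$ this is $(iii)$. Let now $I$ be bounded. If $h_0$ and $S$ are
smooth and compactly supported in $v$, so is $h$, and the right-hand side
goes to $0$. Such pairs are dense in $X\times L^2(I;X_-)$. By
\eqref{dampest} the maps $(h_0,S)\mapsto h_N-h$ are uniformly bounded from
this space to $E(I)$. Hence $h_N\to h$ for every pair.
\end{proof}

\begin{proposition}\label{prop:fin}
Let $I$ be bounded and $[0,t_1]\subset I$. If
$e\in C([0,t_1];H^2(\T^3;\PP_N))$ solves
\begin{equation}\label{lin}
\partial_te+\PN(\tr e)=2\PN Q(f,e)+\PN S,
\end{equation}
then, with all norms taken on $[0,t_1]$ and $C$ independent of $t_1$,
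\begin{equation}\label{linest}
\|e\|_{E}\le C\big(\|e(0)\|_X+\|S\|_{E'}+\sup\|\Pi e\|_X\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{bilX} and \eqref{coer},
$$
\frac d{dt}\|e\|_*^2+c\|e\|_{X_+}^2\le
C\big(1+\|f\|_{X_+}^2\big)\|e\|_*^2+C\|S\|_{X_-}^2 .
$$
Since $f\in L^2(I;X_+)$, Gronwall's lemma applies. The last term of
\eqref{linest} will only be needed when $I$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for bounded $I$]
Put $e=f_N-g_N$ and $r=g_N-f$. As long as $f_N$ exists, $e$ solves
\eqref{lin} with
$$
S=2Q(f,r)+Q(e+r,e+r)+\jv r .
$$
We have $\|e(0)\|_X=\delta$, and $\|\Pi e\|_X\le\delta+\var_N$ by the
conservation laws. For $\var_N\le1$, \eqref{linest} and \eqref{bilE} show
that $y(t)=\|e\|_{E([0,t])}$ satisfies
$$
y\le C(\delta+\var_N)+Cy^2,\qquad y(0)=\delta .
$$
The function $y$ is continuous. If $\delta+\var_N$ is small enough, it
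therefore stays below $2C(\delta+\var_N)$. This bounds $f_N$ in $X$, and
$(i)$ and $(ii)$ follow.
\end{proof}

This argument applies to $I=[0,\infty)$ as well, provided that
$\var_N\to0$ and that \eqref{linest} holds for large $N$ uniformly in
$t_1$. We now prove these two facts.

\section{Large time behavior and global in time convergence}\label{sec5}

In this section $I=[0,\infty)$.

\subsection{Relaxation of the exact solution}

\begin{lemma}\label{lem:relax}
The function $w\mu$ is in the Schwartz class, and
$$
\|f-\mu\|_{E^{7/4}([t,\infty))}\to0\quad\mbox{as }t\to\infty .
$$
\end{lemma}

\begin{proof}
The first part is the classical argument based on the $H$ theorem. Let
$t_n\to\infty$, and let $g$ be a limit of $f(t_n+\cdot)$ on $[0,1]$ given
by Lemma~\ref{lem:weak}. The entropy is bounded, so $D(f)$ is integrable
in $(t,x)$. As $D$ is a convex lower semicontinuous function of
$f\otimes f$, we get $D(g)=0$. Thus $g$ is a local Maxwellian with
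positive density and continuous parameters, and it solves the free
transport equation.

Let $p_k(t,v)$ be the Fourier coefficients in $x$ of $\log g$. They are
polynomials in $v$, and $p_k(1,v)=e^{-2\pi ik\cdot v}p_k(0,v)$. This
forces $p_k(0,\cdot)=0$ for $k\ne0$, and the conservation laws give
$g=\mu$. Hence $\mu\in G$, which means that its temperature is less than
$2\theta$, so $w\mu$ is a Gaussian. Moreover $h=f-\mu$ tends to $0$ weakly
in $G$ at every $x$.

Now
$$
\partial_th+\tr h+L(f)h=Q^+(f+\mu,h)-L(h)\mu .
$$
By Lemma~\ref{lem:gain}$(iii)$, tightness and dominated convergence, the
right-hand side tends to $0$ in $L^2(\T^3;G)$. Since $L(f)\ge c\jv$, the
energy estimate gives $\|h\|_{E^0([t,\infty))}\to0$. We interpolate with
the bound on $\|h\|_{E(I)}$.
\end{proof}

\subsection{A spectral gap uniform in the order}
Write $\LL h=2Q(\mu,h)=Kh-\nu h$, where
$$
\nu=L(\mu),\qquad Kh=2Q^+(h,\mu)-L(h)\mu .
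$$
By Lemma~\ref{lem:gain}, $K$ is bounded on $G$ and compact from $G_+$ to
$G$. We set $A_N=\PN(\LL-\tr)$.

\begin{proposition}\label{prop:gap}
There are $N_0,C,\lambda>0$ with the following property. For $N\ge N_0$,
every $\PP_N$-valued solution of $\partial_te=A_Ne+\PN S$ on $[t_0,t_1]$
satisfies, for $t_0\le t\le t_1\le\infty$,
\begin{multline}\label{gap}
\|e\|_{E([t,t_1])}\le Ce^{-\lambda(t-t_0)}\|e(t_0)\|_X\\
+C\|S\|_{E'([t_0,t_1])}+C\sup_{[t_0,t_1]}\|\Pi e\|_X .
\end{multline}
\end{proposition}

\begin{proof}
For $k\in\Z^3$, consider $A_{N,k}=\PN(\LL-2\pi ik\cdot v)$ on the
complexification of $\PP_N$. For $k=0$ we restrict it to the invariant
subspace of functions with zero mass, momentum and energy. We claim that
\begin{equation}\label{res}
\|h\|_G\le C\|(z-A_{N,k})h\|_G\quad\mbox{for }N\ge N_0,\ k\in\Z^3,\
\operatorname{Re}z\ge0 .
\end{equation}

\noindent{\bf Step 1.} If the claim fails, there are $N_n\to\infty$, $k_n$,
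$z_n$ and $h_n$ with $\|h_n\|_G=1$ and $(z_n-A_{N_n,k_n})h_n\to0$. The real
part of the scalar product with $h_n$ gives
$$
c\le c\|h_n\|_{G_+}^2\le\|Kh_n\|_G+o(1).
$$
So a subsequence converges weakly in $G_+$ to some $h$, and $h\ne0$ by the
compactness of $K$. For every polynomial $p$,
$$
\int p\;(z_n+2\pi ik_n\cdot v-\LL)h_n\,dv\to0 .
$$
Suppose that $|z_n|+|k_n|$ is unbounded. Dividing by it, we find that all
the moments of $\ell h$ vanish, for some non-zero affine function $\ell$.
Then $h=0$, which is false. Hence we may assume $k_n=k$ and $z_n\to z$, and
we obtain
\begin{equation}\label{eig}
(z+2\pi ik\cdot v)h=\LL h,\qquad\operatorname{Re}z\ge0 .
\end{equation}
If $k=0$, then $h$ has zero mass, momentum and energy.
\smallskip

\noindent{\bf Step 2.} Such an $h$ could be excluded by the enlargement
theory of \cite{GMM}. Here is a direct proof. Let $u$ and $T$ be the
velocity and the temperature of $\mu$, and fix
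$0<a<\min(1/4\theta,1/4T)$. Put
$$
W_j(v)=e^{\phi_j(|v-u|^2)},\qquad\phi_j(s)=\min(s/4T,\ j+as).
$$
Since $a\le\phi_j'\le1/4T$, the conservation of energy gives
$$
W_j(v)\,e^{a|v_*-u|^2}\le W_j(v')\,e^{|v'_*-u|^2/4T}.
$$
By \eqref{eig}, $\nu|h|\le2Q^+(|h|,\mu)+C\jv\mu$. So \eqref{gain} yields,
uniformly in $j$,
$$
\|\jv W_jh\|_{L^2}\le C\|W_jh\|_{L^2}+C
\le\tfrac12\|\jv W_jh\|_{L^2}+C' .
$$
These norms are finite because $a<1/4\theta$. Letting $j\to\infty$ we get
$\jv h\in L^2(\mu^{-1})$. We may now take the real part of the scalar
product of \eqref{eig} with $h$ in this space, and we find $\LL h=0$. Then
\eqref{eig} forces $z=0$ and $k=0$. But an element of the kernel with zero
mass, momentum and energy is zero. This proves \eqref{res}.
\smallskip

\noindent{\bf Step 3.} We pass to the semigroup by the arguments of
Gearhart--Pr\"uss and Datko. By \eqref{res} the eigenvalues of $A_{N,k}$
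have negative real part. Let $h(t)=e^{tA_{N,k}}h_0$. As $K$ is bounded,
$\|h(t)\|_G\le e^{C(t-s)}\|h(s)\|_G$ for $s\le t$. Plancherel's theorem in
time, applied to $\min(t,1)h(t)$, and \eqref{res} give
$\int_0^\infty\|h\|_G^2\le C\|h_0\|_G^2$. These two bounds show that the
semigroup is uniformly bounded. Consequently
$$
t\|h(t)\|_G^2\le C\int_0^t\|h\|_G^2\le C\|h_0\|_G^2 ,
$$
and the decay is exponential, uniformly in $N$ and $k$. Summing over $k$,
\begin{equation}\label{sg}
\|e^{tA_N}h_0\|_X\le Ce^{-\lambda t}\|h_0\|_X\quad\mbox{if }\Pi h_0=0 .
\end{equation}

\noindent{\bf Step 4.} Let $e_1$ solve \eqref{damp} with $\alpha=\nu$ and
$e_1(t_0)=e(t_0)$. Put $e_2=(1-\Pi)(e-e_1)$. Since $\Pi A_N=0$,
$$
\partial_te_2=A_Ne_2+A_N\Pi(e-e_1)+(1-\Pi)\PN Ke_1,\qquad e_2(t_0)=0 .
$$
The source lies in the kernel of $\Pi$, and its norm in $X$ is at most
$C(\|\Pi e\|_X+\|e_1\|_X)$. So \eqref{dampest} and \eqref{sg} bound
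$\|e(t)\|_X$ by the right-hand side of \eqref{gap}, for a smaller
$\lambda$. Finally we apply \eqref{dampest} to $e$ on $[t,t_1]$, with
source $S+Ke$.
\end{proof}

\subsection{Proof of the global in time convergence}

\begin{proof}[Proof of Theorem~\ref{th:main} for $I=[0,\infty)$]
We proceed in four steps.
\smallskip

\noindent{\bf Step 1.} We first improve Lemma~\ref{lem:relax} to
\begin{equation}\label{strong}
\|f-\mu\|_{E([t,\infty))}\to0 .
\end{equation}
The function $h=f-\mu$ solves $\partial_th+\tr h=\LL h+S$ with
$S=Q(h,h)$. Fix $t_0$, and let $e_N$ solve $\partial_te_N=A_Ne_N+\PN S$
with $e_N(t_0)=\PN h(t_0)$. Then $\Pi e_N=0$, and $e_N$ obeys \eqref{gap}.
Any weak limit of $e_N$ solves the same linear problem as $h$. It equals
$h$, because $\nu\ge0$ and $K$ is bounded. Thus
$$
\limsup_{t\to\infty}\|h\|_{E([t,\infty))}\le
C\|Q(h,h)\|_{E'([t_0,\infty))}.
$$
This tends to $0$ as $t_0\to\infty$, by \eqref{bilE} and
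Lemma~\ref{lem:relax}.
\smallskip

\noindent{\bf Step 2.} Let $\tilde\mu_N$ be the orthogonal projection of
$\mu$ on $\PP_N$ in $G_+$. It converges to $\mu$ in $G_+$, and
$\PN(\jv\tilde\mu_N)=\PN(\jv\mu)$. So $g_N-\tilde\mu_N$ solves
\eqref{damp} with source $Q(f-\mu,f+\mu)+\jv(f-\mu)$. We use
Lemma~\ref{lem:cons} on $[0,t_0]$ and \eqref{dampest} on $[t_0,\infty)$ to
get
$$
\limsup_{N\to\infty}\var_N\le C\|f-\mu\|_{E([t_0,\infty))}.
$$
By \eqref{strong}, $\var_N\to0$.
\smallskip

\noindent{\bf Step 3.} Let $\eta>0$ be small in terms of the constants in
\eqref{bilE} and \eqref{gap}. Fix $t_0$ with
$\|f-\mu\|_{E([t_0,\infty))}\le\eta$. A solution $e$ of \eqref{lin} is
controlled on $[0,t_0]$ by Proposition~\ref{prop:fin}. On $[t_0,t_1]$ we
apply \eqref{gap} with source $S+2Q(f-\mu,e)$. The second term has norm at
most $C\eta\|e\|_E$ and is absorbed. Hence \eqref{linest} holds uniformly
in $t_1$ and $N\ge N_0$. Points $(i)$ and $(ii)$ follow as in
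Section~\ref{sec4}. Taking $\delta_0$ smaller and $N_0$ larger, we also
have
$$
\|f_N-\mu\|_{E([t_0,\infty))}\le2\eta .
$$

\noindent{\bf Step 4.} For $s\in[0,1]$ and $y\in\T^3$, put
$\tilde f_N=f_N(\cdot+s,\cdot+y)$ and $d=\tilde f_N-f_N$. Then $\Pi d=0$
and
$$
\partial_td=A_Nd+\PN Q(f_N+\tilde f_N-2\mu,d).
$$
By \eqref{gap}, for $t\ge t_0$ and $t'\ge0$,
$$
\|d\|_{E([t+t',\infty))}\le C(e^{-\lambda t'}+\eta)\|d\|_{E([t,\infty))}.
$$
The factor is at most $1/2$ for a fixed large $t'$. So $d$ decays
exponentially, uniformly in $s,y,N$. Therefore $f_N(t)$ converges
exponentially to a steady state $\mu_N$ independent of $x$, and
$\|\mu_N-\mu\|_{G_+}\le2\eta$.

If $\delta=0$, the constant function $e=\mu_N-\PN\mu$ satisfies $\Pi e=0$
and
$$
0=A_Ne+\PN\big[\LL(\PN\mu-\mu)+Q(\mu_N-\mu,\mu_N-\mu)\big].
$$
Letting $t\to\infty$ in \eqref{gap} gives
$$
\|e\|_{G_+}\le C\|\mu-\PN\mu\|_{G_+}+C\eta\|\mu_N-\mu\|_{G_+},
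$$
and $(iv)$ follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $g_0\ge0$ with $\|g_0-f_0\|_X$ small. Apply Theorem~\ref{th:main} with
$f_{0,N}=\PN g_0$, and then Lemma~\ref{lem:weak}. We get a global solution
$g$ of \eqref{B} with datum $g_0$, such that
$\sup_t\|g-f\|_X\le C\|g_0-f_0\|_X$. It satisfies \eqref{hyp}, and
$L(g)\ge0$. As in \cite{FM}, its negative part obeys
$$
(\partial_t+\tr)g^-\le2Q^+(g^+,g^-).
$$
Lemma~\ref{lem:gain}$(i)$ and Gronwall's lemma in $L^2(\T^3;G)$ give
$g^-=0$.
\end{proof}

\section{Application: the choice of the reference temperature}\label{sec6}

We now take data independent of $x$, with $\int f_0=1$ and $\int vf_0=0$,
and we start \eqref{GN} from $\PN f_0$. The relevant quantity is the
square of the sub-Gaussian norm,
$$
\tau=\inf\Big\{s>0:\ \int f_0\,e^{|v|^2/s}\,dv\le2\Big\}.
$$
It is positive and finite if $0\le f_0\in G$, and the infimum is attained.

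\begin{theorem}\label{th:hom}
There is an absolute constant $c_0>0$ such that the following holds. Let
$0\le f_0\in G$ be as above, and let $f$ be the solution of \eqref{B}.
\begin{itemize}
\item[$(i)$] If $\theta\ge\frac32\tau$, then $f$ is bounded in $G$. For
$N$ large $f_N$ is global, the conclusions of Theorem~\ref{th:main} hold,
and
$$
\sup_{t\ge0}\|f_N(t)-f(t)\|_G\to0 .
$$
\item[$(ii)$] If moreover $f_0$ is a Schwartz function and
$e^{|v|^2/4\theta'}f_0\in L^2$ for some $\theta'\in[\frac32\tau,\theta)$,
this error is $O(N^{-s})$ for every $s$.
\item[$(iii)$] If $\theta\le c_0\tau$, then for every $t\ge8/\sqrt\tau$ we
have $f(t)\notin G$, Grad's series of $f(t)$ is unbounded in $L^1$, and
$$
\sup_{0\le s\le t}\|f_N(s)\|_G\to\infty\quad\mbox{as }N\to\infty .
$$
The supremum is understood to be infinite if $f_N$ blows up by time $t$.
\end{itemize}
\end{theorem}

\Remarks

1. Grad's choice $\theta=\frac13\int f_0|v|^2$ can fall under $(iii)$. Let
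$\varphi$ be a smooth even probability density supported in the unit ball.
For $b\in\R^3$ with $V=|b|$ large, put
$$
f_0=(1-V^{-2})\varphi+\tfrac12V^{-2}
\big(\varphi(\cdot-b)+\varphi(\cdot+b)\big).
$$
Then $f_0\in C^\infty_c$ and $\theta\le1$, while
$\tau\ge(V-1)^2/\log(2V^2)$. The method thus breaks down after a time
which tends to $0$ as $V\to\infty$.

2. The space $G$ increases with $\theta$, so $(i)$ applies to any such
datum once $\theta$ is large. By Corollary~\ref{cor} the method then also
converges, uniformly in time, for all non-negative space dependent data
close to $f_0$ in $X$.

3. We do not determine the exact threshold between $c_0\tau$ and
$\frac32\tau$. Nor does $(iii)$ assert that a given moment of $f_N$
diverges.

\subsection{An upper bound on the tail}
We use the moment inequalities of Bobylev \cite{Bo97}, summed as in
\cite{ACGM}. What matters here is that the constants are absolute.

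\begin{lemma}\label{lem:up}
For all $t\ge0$, $\int f(t)\,e^{|v|^2/6\tau}\,dv\le5/4$.
\end{lemma}

\begin{proof}
The equation is invariant under $f\mapsto V^3f(t/V,Vv)$, so we may assume
$6\tau=1$. By Jensen's inequality, $\int f_0e^{|v|^2}\le2^{1/6}<9/8$. Put
$m_k=\int f|v|^{2k}$.

Let $\mathcal E=|v|^2+|v_*|^2$. Under $d\sigma$, the variable $|v'|^2$ is
uniform on a subinterval of $[0,\mathcal E]$ centered at $\mathcal E/2$.
By convexity, $\int|v'|^{2k}d\sigma\le\mathcal E^k/(k+1)$. Also
$L(f)\ge|v|$, because the momentum is zero. Hence for integers $k\ge2$,
$$
\frac{dm_k}{dt}\le-\frac13m_{k+1/2}
+\frac2{k+1}\sum_{i=1}^{k-1}\binom ki m_{i+1/2}\,m_{k-i}.
$$
Let $Z=\sum_{k=2}^nm_k/k!$ and $Y=\sum_{k=2}^nm_{k+1/2}/k!$. Separating
the term $k=2$, we get
$$
\frac{dZ}{dt}\le-\frac13Y+\frac23m_{3/2}m_1
+\frac12\big(m_{3/2}Z+Ym_1+YZ\big).
$$
The moments are log-convex, so $m_{3/2}Z\le m_1Y$. Therefore
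$$
\frac{dZ}{dt}\le Y\Big(-\frac13+\frac{2m_1^2}{3Z}+m_1+\frac Z2\Big).
$$
We have $m_1<1/8$ and $Z(0)<1/8$. When $Z=1/8$ the bracket is less than
$-1/16$, so $Z$ never reaches $1/8$. We let $n\to\infty$.
\end{proof}

\subsection{A lower bound on the tail}
We follow the construction of a Maxwellian lower bound by Pulvirenti and
Wennberg \cite{PW}. The new point is to start the spreading at the
velocity scale which determines $\tau$.

\begin{lemma}\label{lem:low}
There is an absolute constant $C_0$ such that for $t\ge8/\sqrt\tau$ we
have $f(t,v)\ge c(t)\,e^{-C_0|v|^2/\tau}$, with some $c(t)>0$ depending on
$f_0$.
\end{lemma}

\begin{proof}
In the three steps below, $c$ and $C$ are absolute constants.
\smallskip

\noindent{\bf Step 1.} Let $P=f_0\otimes f_0$. By Jensen's inequality,
$$
\int e^{2|v_1-v_2|^2/\tau}dP\ge\int f_0\,e^{2|v|^2/\tau}>2 .
$$
The region $|v_1-v_2|<\sqrt\tau/4$ contributes less than $3/2$. So there
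is $j\ge0$ such that $V=2^{j-2}\sqrt\tau$ satisfies
$$
P(V\le|v_1-v_2|<2V)\ge2^{-j-2}e^{-8V^2/\tau}\ge e^{-CV^2/\tau}.
$$
We rescale so that $V=1$. Then $\tau\le16$, and absolute constants can be
absorbed in $e^{-C/\tau}$.

We have $\int_{|v|>R}f_0\le2e^{-R^2/\tau}$. Hence, for a large absolute
$R$, half of the above probability comes from $|v_1|,|v_2|\le R$. Split
$B(0,R)$ into a bounded number of sets of diameter at most $1/20$. Two of
them, $\Omega_1$ and $\Omega_2$, contain points at distance at least $1$
and are such that $g_i=f_0\one_{\Omega_i}$ satisfy
$$
\int g_1\int g_2\ge e^{-C/\tau}.
$$
Let $v_0$ be the midpoint of these two points. Every sphere with diameter
$[v_1,v_2]$, $v_i\in\Omega_i$, encloses the ball $B(v_0,1/4)$.
\smallskip

\noindent{\bf Step 2.} Since $\int f|v|^2\le\tau\le16$, we have
$L(f)\le|v|+4$. Hence
\begin{equation}\label{duh}
f(t)\ge e^{-t(|v|+4)}f_0+\int_0^te^{-(t-s)(|v|+4)}Q^+(f,f)(s)\,ds .
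\end{equation}
Iterating this inequality gives $f(t)\ge c\,Q^+(Q^+(g_1,g_2),g_1)$ for
$1\le t\le2$. By \eqref{sphere} and Archimedes' theorem, the integral of
$Q^+(g_1,g_2)$ over almost every plane meeting $B(v_0,1/4)$ equals
$\int g_1\int g_2$. So \eqref{carl} yields
$$
f(t)\ge a_0\one_{B(v_0,1/4)}\quad\mbox{for }1\le t\le2,\qquad
a_0=e^{-C/\tau}.
$$

\noindent{\bf Step 3.} The spreading property reads, for $0<\xi\le1/2$,
\begin{equation}\label{spread}
Q^+(\one_{B(v_0,r)},\one_{B(v_0,r)})\ge
c\,r^4\xi^5\,\one_{B(v_0,\sqrt2(1-\xi)r)} .
\end{equation}
To check it, take $v_0=0$, $r=1$ and use \eqref{carl}. The case
$|v|\le1/2$ is clear. Otherwise write $v=b_1+b_2$ with $b_1\perp b_2$ and
$|b_1|=|b_2|\le1-\xi$. For $|v_2-b_2|\le c\xi$, the plane in \eqref{carl}
passes within $\xi/2$ of $b_1$. It thus meets the unit ball in an area at
least $c\xi^2$, which gives \eqref{spread}.

Let $r_0=1/4$ and $r_{n+1}=\sqrt2(1-2^{-n-1})r_n$, so that
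$c2^{n/2}\le r_n\le2^{n/2}$. We insert \eqref{spread} in \eqref{duh},
keeping only $t-2^{-n-1}\le s\le t$. By induction,
$$
f(t)\ge a_n\one_{B(v_0,r_n)}\quad\mbox{for }2-2^{-n}\le t\le2,\qquad
a_{n+1}=c^{n+1}a_n^2 .
$$
Then $2^{-n}\log(1/a_n)\le\log(1/a_0)+C\le C/\tau$. It follows that
$$
f(2,v)\ge e^{-C(1+|v|^2)/\tau}.
$$
For $t\ge2$ we use $f(t)\ge e^{-(t-2)(|v|+4)}f(2)$. In the original
variables, the time $2$ becomes $2/V\le8/\sqrt\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{th:hom}}
$(i)$ By Lemma~\ref{lem:up}, $\|wf(t)\|_{L^1}\le5/4$. Next,
$$
L(f)\ge\max(|v|,\ m_{1/2}-|v|)\ge\frac{m_{1/2}}2
\ge\frac{m_1^2}{2m_{3/2}}\ge\nu_0>0 ,
$$
uniformly in time. The weight $w_n=\min(w,n)$ satisfies
$w_n(v)\le w_n(v')w_n(v'_*)$. Lemma~\ref{lem:gain}$(ii)$ and interpolation
give
$$
\|w_nQ^+(f,f)\|_{L^2}\le C\|w_nf\|_{L^1}^{5/3}\|w_nf\|_{L^2}^{1/3}.
$$
By Duhamel's formula, the finite number $y_n=\sup_t\|w_nf\|_{L^2}$
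satisfies
$$
y_n\le\|f_0\|_G+C\nu_0^{-1}y_n^{1/3}.
$$
So $(y_n)$ is bounded, \eqref{hyp} holds, and Theorem~\ref{th:main}
applies.
\smallskip

$(ii)$ By $(i)$, $e^{|v|^2/4\theta'}f$ is bounded in $L^2$. Moreover $f$ is
bounded in every $H^k$. Interpolating on unit balls, we see that $wf$ is
bounded in the Schwartz class. We conclude by
Theorem~\ref{th:main}$(iii)$.
\smallskip

$(iii)$ Take $c_0=1/(8C_0)$. Lemma~\ref{lem:low} gives
$f(t)\ge c\,e^{-|v|^2/8\theta}$. Hence $f(t)\notin G$, and for a unit
vector $\omega$,
\begin{equation}\label{lap}
\int f(t,v)\,e^{s\,\omega\cdot v}\,dv\ge c\,e^{2\theta s^2},\qquad s\in\R .
\end{equation}
By Lemma~\ref{lem:up}, the function
$$
e^{\theta s^2/2}\int f(t,v)\,e^{-is\,\omega\cdot v}dv=\sum_n\gamma_ns^n
$$
is entire. Replacing $f(t)$ by $\PN f(t)$ truncates the series at order
$N$. Suppose that Grad's series is bounded in $L^1$. Then
$|\gamma_ns^n|\le Ce^{\theta s^2/2}$ for all $n$ and all real $s$. Using
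this at $\sqrt2\,s$, we get $\sum|\gamma_ns^n|\le Ce^{\theta s^2}$.
Evaluating the series at $is$, we bound the left-hand side of \eqref{lap}
by $Ce^{3\theta s^2/2}$. This is a contradiction.

Finally, suppose that a subsequence of $f_N$ is bounded in $G$ on $[0,t]$.
Lemma~\ref{lem:weak} gives a solution $g$ of \eqref{B} with datum $f_0$,
bounded in $G$ and of unknown sign. Put
$\Delta_a(s)=\int|g-f|(s)\,e^{a|v|^2}dv$. Both $f$ and $g$ have a bounded
Gaussian moment. So for $\bar a$ small and $0\le a<b\le\bar a$,
$$
\Delta_a(s)\le C\int_0^s\!\!\int\jv\,|g-f|\,e^{a|v|^2}
\le\frac C{\sqrt{b-a}}\int_0^s\Delta_b .
$$
Iterating $n$ times with steps $\bar a/n$ gives
$\Delta_0(t)\le C(Ct\sqrt n)^n/n!$, which tends to $0$. Thus
$f(t)=g(t)\in G$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AGKR} M. R. A. Abdelmalik, I. M. Gamba, T. Ke{\ss}ler,
S. Rjasanow, Analysis of moment closures using $\varphi$-divergences for
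rarefied dynamics with binary collisions and their Galerkin
discretizations, arXiv:2608.03640.

\bibitem{ACGM} R. Alonso, J. A. Ca\~nizo, I. M. Gamba, C. Mouhot, A new
approach to the creation and propagation of exponential moments in the
Boltzmann equation, \emph{Comm. Partial Differential Equations} 38 (2013).

\bibitem{AGT} R. Alonso, I. M. Gamba, S. H. Tharkabhushanam, Convergence
and error estimates for the Lagrangian-based conservative spectral method
for Boltzmann equations, \emph{SIAM J. Numer. Anal.} 56 (2018).

\bibitem{AEP} L. Arkeryd, R. Esposito, M. Pulvirenti, The Boltzmann
equation for weakly inhomogeneous data, \emph{Comm. Math. Phys.} 111
(1987).

\bibitem{Bo88} A. V. Bobylev, The theory of the nonlinear spatially
uniform Boltzmann equation for Maxwell molecules, \emph{Soviet Sci. Rev.
Sect. C} 7 (1988).

\bibitem{Bo97} A. V. Bobylev, Moment inequalities for the Boltzmann
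equation and applications to spatially homogeneous problems,
\emph{J. Statist. Phys.} 88 (1997).

\bibitem{CFL} Z. Cai, Y. Fan, R. Li, On hyperbolicity of 13-moment system,
\emph{Kinet. Relat. Models} 7 (2014).

\bibitem{CT} Z. Cai, M. Torrilhon, On the Holway--Weiss debate:
convergence of the Grad-moment-expansion in kinetic gas theory,
\emph{Phys. Fluids} 31 (2019).

\bibitem{CIP} C. Cercignani, R. Illner, M. Pulvirenti, \emph{The
Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{FM} F. Filbet, C. Mouhot, Analysis of spectral methods for the
homogeneous Boltzmann equation, \emph{Trans. Amer. Math. Soc.} 363 (2011);
arXiv:0811.2849.

\bibitem{GPV} I. M. Gamba, V. Panferov, C. Villani, Upper Maxwellian
bounds for the spatially homogeneous Boltzmann equation, \emph{Arch.
Ration. Mech. Anal.} 194 (2009).

\bibitem{GR} I. M. Gamba, S. Rjasanow, Galerkin--Petrov approach for the
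Boltzmann equation, \emph{J. Comput. Phys.} 366 (2018).

\bibitem{Gr} H. Grad, On the kinetic theory of rarefied gases, \emph{Comm.
Pure Appl. Math.} 2 (1949).

\bibitem{GMM} M. P. Gualdani, S. Mischler, C. Mouhot, Factorization of
non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc.
Math. Fr.} 153 (2017).

\bibitem{GHL} Y. Gui, L.-B. He, L. Liu, A Fourier spectral method for the
cutoff Boltzmann equation: convergence analysis and numerical simulation,
arXiv:2603.26220.

\bibitem{Ho} L. H. Holway, Existence of kinetic theory solutions to the
shock structure problem, \emph{Phys. Fluids} 7 (1964).

\bibitem{HQY} J. Hu, K. Qi, T. Yang, A new stability and convergence proof
of the Fourier--Galerkin spectral method for the spatially homogeneous
Boltzmann equation, arXiv:2007.05184.

\bibitem{Li} P.-L. Lions, Compactness in Boltzmann's equation via Fourier
integral operators and applications I, \emph{J. Math. Kyoto Univ.} 34
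(1994).

\bibitem{MW} S. Mischler, B. Wennberg, On the spatially homogeneous
Boltzmann equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}
16 (1999).

\bibitem{MV} C. Mouhot, C. Villani, Regularity theory for the spatially
homogeneous Boltzmann equation with cut-off, \emph{Arch. Ration. Mech.
Anal.} 173 (2004).

\bibitem{PR} L. Pareschi, T. Rey, Moment preserving Fourier--Galerkin
spectral methods and application to the Boltzmann equation,
arXiv:2105.13158.

\bibitem{PW} A. Pulvirenti, B. Wennberg, A Maxwellian lower bound for
solutions to the Boltzmann equation, \emph{Comm. Math. Phys.} 183 (1997).

\bibitem{SGT} N. Sarna, J. Giesselmann, M. Torrilhon, Convergence analysis
of the Grad's Hermite approximation to the Boltzmann equation,
arXiv:1809.08213.

\bibitem{SZ} C. Schmeiser, A. Zwirchmayr, Convergence of moment methods
for linear kinetic equations, \emph{SIAM J. Numer. Anal.} 36 (1998).

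\bibitem{WC} Y. Wang, Z. Cai, Approximation of the Boltzmann collision
operator based on Hermite spectral method, \emph{J. Comput. Phys.} 397
(2019).

\end{thebibliography}

\end{document}
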